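\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vk}{\varkappa}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\tw}{\tilde w}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[An Exact Localization Criterion on Abelian Groups]{An Exact Localization Criterion on Abelian Groups for Operators Dual to Hill's Equation}
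\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the operators
$$
[H_ku](n)=(\xi(n)+k)^2u(n)+\sum_m c(n-m)u(m)
$$
on an Abelian group, where $\xi$ is a Diophantine additive function and $c$ is small. They are dual to periodic and almost periodic Schr\"odinger operators on the line. Damanik, Goldstein, and Lukic constructed a localized eigenvector for each $k$ with finitely many resonances. We remove the restriction on $k$ and determine exactly when an eigenvector exists.

Every energy $E$ in the spectrum carries a bounded solution $\vp_E$, which depends continuously on $E$. It belongs to $\ell^p$, $1\le p<\infty$, if and only if
$$
\sum_{G}\Big(\frac{|G|}{|G|+\dist(E,G)}\Big)^p<\infty,
$$
where $G$ runs through the bounded gaps of the spectrum. There is a weighted version of this equivalence, and $\|\vp_E\|_p$ equals an explicit product over the gaps up to a factor close to one. For every $k$, we obtain the complete list of eigenvalues of $H_k$ and show that the remaining spectrum is singular continuous.
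\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of the Main Results}\label{sec.1}

Let $\fT$ be an Abelian group with a function $|\cdot|\ge0$ such that $|0|=0$, $|-n|=|n|$, and $|m+n|\le|m|+|n|$. Write $\br n=1+|n|$. Let $\xi:\fT\to\IR$ be additive, and assume that for some $0<a_0\le1\le b$,
\begin{equation}\label{eq:dio}
a_0\br n^{-b}\le|\xi(n)|\le|n|,\qquad n\ne0 .
\end{equation}
The numbers $\xi(n)$, $|n|\le R$, are $a_0(1+2R)^{-b}$-separated. Hence there are $O((1+R)^{b+1})$ of them, and $\sum_n\br n^{-3b}\le C(a_0,b)$.

Given $c\in\ell^1(\fT)$ with $c(-n)=\overline{c(n)}$, consider the self-adjoint operators
\begin{equation}\label{eq:Hk}
[H_ku](n)=(\xi(n)+k)^2u(n)+\sum_{m\in\fT}c(n-m)u(m),\qquad k\in\IR,
\end{equation}
in $\ell^2(\fT)$. The substitution $y(x)=\sum_nu(n)e^{i(\xi(n)+k)x}$ formally turns $H_ku=Eu$ into
\begin{equation}\label{eq:hill}
-y''+Vy=Ey,\qquad V(x)=\sum_nc(n)e^{i\xi(n)x}.
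\end{equation}
This is Hill's equation if $\xi(\fT)$ is discrete. In general $V$ is almost periodic.

Let $\Sigma$ be the spectrum of $-d^2/dx^2+V$ in $L^2(\IR)$. Let $\rho(E)=\lim_{x\to\infty}x^{-1}\arg(y-iy')$ be the rotation number, where $y\not\equiv0$ is a real solution of \eqref{eq:hill}. Set
$$
k_n=-\xi(n)/2,\qquad \cK=\{k_n:n\in\fT\},\qquad \fT_+=\{n:k_n>0\}.
$$
By Johnson and Moser \cite{JM}, $\rho$ is continuous and non-decreasing, it vanishes for $E\le\inf\Sigma$, the support of $d\rho$ is $\Sigma$, and $\rho(E)\in\cK$ for $E\notin\Sigma$. Sturm comparison gives $|\rho(E)^2-E|\le\|V\|_\infty$ for $E\ge\inf\Sigma$. For $k\notin\cK$, let $E(k)$ be the unique energy with $\rho(E(k))=|k|$.

\begin{defi}\label{def:beta}
For $n\in\fT_+$, let $G_n=[E_n^-,E_n^+]=\rho^{-1}(k_n)$ be the closure of the $n$-th gap, possibly a point, and let $\gamma_n=E_n^+-E_n^-$. For $E\in\Sigma$, set
\begin{equation}\label{eq:beta}
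\beta_n(E)=\frac{\gamma_n}{\big(|E-E_n^-|^{1/2}+|E-E_n^+|^{1/2}\big)^2}\in[0,1],
\end{equation}
with $\beta_n(E)=0$ if $\gamma_n=0$. Up to a factor between $1/4$ and $1$, this is $\gamma_n/(\gamma_n+\dist(E,G_n))$.
\end{defi}

A \emph{weight} is a function $w:\fT\to[1,\infty)$ with $w(0)=1$, $w(m+n)\le w(m)w(n)$, and $w(m)\le w(n)$ for $|m|\le|n|$. Examples are $1$, $\br n^s$, and $\exp(\kappa|n|^{\alpha})$, where $s,\kappa>0$ and $0<\alpha\le1$. We write
$$
\|u\|_{p,w}=\|wu\|_{\ell^p},\qquad \tw(n)=w(n)\br n^{10b},\qquad [R_nu](m)=\overline{u(n-m)} .
$$
The space with norm $\|\cdot\|_{p,w}$ is $\ell^p_w$. The indicator functions of a set $X$ and of a point $m$ are $\one_X$ and $\one_m$.

With a small constant $\delta_0=\delta_0(a_0,b)\le a_0$, fixed in Section~\ref{sec.2}, the resonances of $k\ge0$ are the elements of
$$
\cR(k)=\{n\in\fT_+:|k-k_n|<\delta(n)\},\qquad \delta(n)=\delta_0\br n^{-4b}.
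$$
This set may be infinite. We enumerate it so that $|n_1|<|n_2|<\cdots$; see Lemma~\ref{lem:labels}. For a finite set of indices $S=\{i_1<\dots<i_s\}$, put $m_S=n_{i_s}-n_{i_{s-1}}+\dots\pm n_{i_1}$, with $m_\emptyset=0$.

\begin{thmA}
There is $\ve_0=\ve_0(a_0,b)>0$ such that the following statements hold whenever $w$ is a weight and
\begin{equation}\label{eq:small}
\ve:=\sum_n|c(n)|\,w(n)\br n^{160b}\le\ve_0 .
\end{equation}
All constants depend only on $a_0$ and $b$.

$(1)$ For every $E\in\Sigma$, there is a sequence $\vp_E$ with
$$
H_{\rho(E)}\vp_E=E\vp_E,\qquad\vp_E(0)=1,\qquad\|\vp_E\|_\infty\le1+C\ve .
$$
It does not depend on $w$, and each function $E\mapsto\vp_E(m)$ is continuous on $\Sigma$.

$(2)$ For every $E\in\Sigma$ and $1\le p<\infty$,
\begin{equation}\label{eq:crit}
\vp_E\in\ell^p_w\quad\Longleftrightarrow\quad\sum_{n\in\fT_+}\big(w(n)\beta_n(E)\big)^p<\infty .
\end{equation}
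Moreover, with both sides possibly infinite,
\begin{equation}\label{eq:prod}
\|\vp_E\|_p=\big(1+O(\ve^{1/2})\big)\prod_{n\in\fT_+}\big(1+\beta_n(E)^p\big)^{1/p}.
\end{equation}

$(3)$ Let $E\in\Sigma$ and $k\in\IR$. Every solution of $H_ku=Eu$ that tends to zero at infinity lies in the span of the sequences $\vp_E(\cdot-q)$ with $k+\xi(q)=\rho(E)$ and $R_q\vp_E$ with $k+\xi(q)=-\rho(E)$.

$(4)$ Let $E\in\Sigma$ and $\cR(\rho(E))=\{n_1,n_2,\dots\}$. There are numbers $\theta_i$ with $|\theta_i|\le1$ and
\begin{equation}\label{eq:thetabeta}
\big||\theta_i|-\beta_{n_i}(E)\big|\le C\ve^{1/2}\br{n_i}^{-10b}\big(\beta_{n_i}(E)+\tw(n_i)^{-1}\big)
\end{equation}
such that, with $\theta_S=\prod_{i\in S}|\theta_i|$,
\begin{equation}\label{eq:peaks}
\Big||\vp_E(m)|-\sum_S\theta_S\one_{m_S}(m)\Big|\le C\ve\sum_S\frac{\theta_S}{\tw(m-m_S)},\qquad m\in\fT .
\end{equation}
For $n\in\fT_+\setminus\cR(\rho(E))$, we have $\beta_n(E)\le C\ve/\tw(n)$.
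\end{thmA}

\begin{thmB}
Assume \eqref{eq:small}, and let $k\in\IR$ be arbitrary.

$(1)$ A number $E$ is an eigenvalue of $H_k$ if and only if
$$
E\in\Sigma,\qquad\rho(E)\in\pm k+\xi(\fT),\qquad\sum_{n\in\fT_+}\beta_n(E)^2<\infty .
$$

$(2)$ $H_k$ has no absolutely continuous spectrum.

$(3)$ If $\inf_{n\in\fT}w(n)\br n^{4b}|k-k_n|>0$, then $H_k$ has pure point spectrum.
\end{thmB}

\begin{remark}\label{rem:DGL}
Theorem~A extends \cite[Theorem~\~C]{DGL}, which builds on \cite{DG}. After a change of normalization, the hypothesis there is $|c(n)|\le\epsilon\exp(-\kappa_0|n|^{\alpha_0})$ with small $\epsilon$. Eigenvectors are constructed for those $k$ that obey $|k-k_n|<a_0\br n^{-b-3}$ for only finitely many $n$.

Under this hypothesis, \eqref{eq:small} holds with $w=\exp(\kappa|n|^{\alpha_0})$ for any $\kappa<\kappa_0$, once $\epsilon$ is small. Parts $(1)$ and $(4)$ then give the conclusions of \cite[Theorem~\~C, (1) and (3)]{DGL}, with $\kappa$ in place of $7\kappa_0/8$, $O(\epsilon)$ in place of $\epsilon^{1/2}$, and $1+O(\epsilon)$ in place of $2$. The main gain is that all $k$ are covered, and that the sufficient condition on $k$ is replaced by a necessary and sufficient one. We do not revisit the bounds on $E(k)-E(k_1)$ and on the resolvent that make up the rest of Theorem~\~C.

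In the same setting, \eqref{eq:crit} determines the decay rate. The lower limits of
$$
-|n|^{-\alpha_0}\log|\vp_E(n)|\qquad\text{and}\qquad-|n|^{-\alpha_0}\log\beta_n(E)
$$
as $|n|\to\infty$ coincide whenever one of them is less than $\kappa$.
\end{remark}

\begin{remark}\label{rem:earlier}
Phases with infinitely many resonances have been studied for related lattice models. Jitomirskaya and Simon \cite{JS} showed that they can produce singular continuous spectrum. For the almost Mathieu operator, Jitomirskaya and Liu \cite{JL} located the transition on the exponential scale and found that eigenfunctions are built from successive reflections, as in \eqref{eq:peaks}. For a large cosine potential on $\mathbb Z^d$, Ge, You, and Zhou \cite{GYZ} proved localization when the exponential strength of the resonances is less than the decay rate of the hopping. Their threshold is optimal for the class of all such hoppings. It leaves open what happens for a given hopping at or beyond the threshold. For the operators \eqref{eq:Hk}, Theorem~B$(1)$ answers this question at each energy. For finitely smooth potentials and for general length functions, see \cite{CG,CLSW,WY}.

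The closest precedent for a series criterion is the work of Karaliolios \cite{K1,K2}. He showed that an $SU(2)$ cocycle near a constant is measurably reducible exactly when the angles produced by the KAM scheme are square summable, and he related weighted sums of these angles to Sobolev regularity. Section~\ref{sec.4} uses the same mechanism. The additional step here is Proposition~\ref{prop:compare}, which identifies the angles with the numbers \eqref{eq:beta}. These can be read off from the set $\Sigma$.
\end{remark}

\begin{remark}
Both alternatives in Theorem~B$(1)$ occur. The series converges for $E=E(k)$ with almost every $k$, since $\sum\delta(n)<\infty$. Now suppose that $\Sigma$ is nowhere dense. Then the points $k_n$ with $\gamma_n>0$ are dense in $[0,\infty)$, and $\beta_n(E(k))>1/2$ for $k$ near such a point. By Baire's theorem, $H_k$ has purely singular continuous spectrum for generic $k$.

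The exponent $160b$ has not been optimized, and the condition in Theorem~B$(3)$ is only sufficient. At high energies the eigenvalue criterion needs no smallness assumption; see Remark~\ref{rem:high}.
\end{remark}

\section{An Iteration Scheme with Smooth Dependence on the Energy}\label{sec.2}

We conjugate \eqref{eq:hill} to simpler systems, following the approach of Dinaburg--Sinai \cite{DiS}, Moser--P\"oschel \cite{MP}, and Eliasson \cite{E}. Two features of the version below will be important. A resonant mode stays in the normal form until it can be removed by one explicit conjugation, and this costs nothing in the weight $w$. Also, each step is carried out on an interval of energies, so that a given energy can be compared with a nearby gap.

Let $N$ be large, depending on $a_0,b$. In Sections~\ref{sec.2} and \ref{sec.3}, constants depend on $a_0,b$ but not on $N$. Set
$$
N_j=N^{(3/2)^j},\quad\la_j=N_j^{-2b},\quad\La_j=\la_j^{-1},\quad\eta_j=\ve\La_0^{42}\la_j^{40},\quad\delta_0=\la_0 .
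$$
We assume $\ve\le\la_0^{42}$, so that $\eta_j\le\la_j^{40}$. Let $j(n)=\min\{j\ge0:|n|\le N_j\}$. We have $\br n\le2N_{j(n)}$, and $\la_{j(n)}\ge\br n^{-3b}$ if $j(n)>0$. Therefore
\begin{equation}\label{eq:delta}
\la_{j(n)}^4\le\delta(n)\le\la_{j(n)} .
\end{equation}

\begin{defi}\label{def:chain}
A \emph{chain at} $k\ge0$ is a sequence of compact intervals $K_0\supset K_1\supset\cdots$, each a neighborhood of $k$ in $[0,\infty)$, with $|K_j|\le2\la_j$. The \emph{centered} chain is $K_j=[k-\la_j,k+\la_j]\cap[0,\infty)$. Given a chain, set
$$
I_j=\{E\ge\inf\Sigma:\rho(E)\in K_j\},\qquad\vk=\max(1,\min K_0).
$$
We call $n$ a \emph{label} of the level $j$ if $|n|\le N_j$ and $\dist(k_n,K_j)\le\la_j$. A level without a label is \emph{free}.
\end{defi}

Note that if $k'$ is interior to $K_J$, then $K_0,\dots,K_J$ can be continued to a chain at $k'$.

\begin{lemma}\label{lem:labels}
$(1)$ In a chain at $k$, labels of equal or consecutive levels coincide. Each label $n$ lies in $\fT_+\cup\{0\}$, and the levels carrying it form a run $j(n)\le j<j_1$. We have $j_1=\infty$ if and only if $k=k_n$. Otherwise the level $j_1$ is free. Every $n\in\cR(k)$ is a label.

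$(2)$ If $n\ne n'$ belong to $\cR(k)$ and $|n|\le|n'|$, then $|k-k_n|\ge C^{-1}\br{n'}^{-b}$ and $\br{n'}\ge10\br n^4$.
\end{lemma}

\begin{proof}
$(1)$ If $n$ labels the level $j$ and $n'$ labels $j$ or $j+1$, then $|\xi(n-n')|\le8\la_j<a_0(1+2N_{j+1})^{-b}$, so $n=n'$. If $k_n<0$, then $0$ would be a second label. A label of the level $j$ also labels the levels $j(n),\dots,j$. The remaining claims follow from $\bigcap K_j=\{k\}$ and \eqref{eq:delta}.

$(2)$ We have $a_0(2\br{n'})^{-b}\le2|k-k_n|+2\delta(n')$, and the last term is at most half of the left side. This gives the first inequality. The second follows from it and $|k-k_n|<\la_0\br n^{-4b}$.
\end{proof}

Fix a chain. The vector $(y+y'/(i\vk),\,y-y'/(i\vk))^T$ turns \eqref{eq:hill} into the system $v'=\cA v$, where
\begin{equation}\label{eq:system}
\cA=i\vk\sigma+\frac{E-\vk^2-V}{2\vk}\,\Gamma,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
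\Gamma=i\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.
\end{equation}
The function $\cA$ takes values in $su(1,1)$. We say that an $SU(1,1)$-valued function $B$ conjugates $\cA$ to $B^{-1}\cA B-B^{-1}B'$. With $\psi=B_{11}+B_{21}$, we have
\begin{equation}\label{eq:psi}
(1,1)B=(\psi,\bar\psi),\qquad(B^{-1}\Gamma B)_{11}=i|\psi|^2,\qquad|\psi|\ge(|B_{11}|+|B_{21}|)^{-1}.
\end{equation}
Write $e_n(x)=e^{i\xi(n)x}=e^{-2ik_nx}$. For real $\tau$ and complex $z$, set
$$
Z_n(\tau,z)=\begin{pmatrix}i\tau&\bar ze_{-n}\\ze_n&-i\tau\end{pmatrix}.
$$

\begin{lemma}\label{lem:rot}
Let $B$ be a finite product of exponentials of bounded $su(1,1)$-valued $C^1$ functions. Suppose that $B$ conjugates $\cA$ to $ik_n\sigma+Z_n(\tau,z)+F$, where $|F_{11}|+|F_{12}|\le\eta$. Then for some $\tilde\tau$ with $|\tilde\tau-\tau|\le\eta$,
$$
\rho(E)-k_n=\sgn(\tilde\tau)\sqrt{(\tilde\tau^2-|z|^2)_+}\,.
$$
In particular, if $B$ conjugates $\cA$ to $it\sigma+F$, then $|\rho(E)-t|\le\eta$.
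\end{lemma}

\begin{proof}
Real solutions correspond to vectors $(v_1,\bar v_1)^T$, and each factor of $B$ changes $\arg v_1$ by a bounded amount. In the new system, $\vartheta=\arg v_1-k_nx$ obeys $|\vartheta'-\tau-\operatorname{Im}(\bar ze^{-2i\vartheta})|\le\eta$. The equation $\vartheta'=s+\operatorname{Im}(\bar ze^{-2i\vartheta})$ has mean speed $\sgn(s)\sqrt{(s^2-|z|^2)_+}$. Compare with $s=\tau\pm\eta$ and use the intermediate value theorem.
\end{proof}

A dot will denote $\vk\,\partial_E$. For $g\in C^2(I_j)$ and for $f=\sum_nf(n)e_n$ with coefficients in $C^2(I_j)$, set
\begin{gather*}
[g]_j=\la_j^6\sup_{I_j}|\dot g|+\tfrac12\la_j^{12}\sup_{I_j}|\ddot g|,\qquad|g|_j=\sup_{I_j}|g|+[g]_j,\\
\|f\|_j=\sum_n|f(n)|_j\,\tw(n)\,(1+|n|/N_{j-1})^{150b}.
\end{gather*}
We identify such a function with its sequence of coefficients. The norm of a matrix is the sum of the norms of its entries. These norms are submultiplicative and decrease with $j$. Also $[g]_{j+1}\le\la_j^3[g]_j$, and $\|B^{-1}\|_j=\|B\|_j$ if $\det B=1$. Since $(N_{j-1}/N_j)^{150b}=\la_j^{25}$,
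\begin{equation}\label{eq:tail}
\|f\|_{j+1}\le C\la_j^{25}\|f\|_j\qquad\text{if $f(n)=0$ for $|n|<N_j/8$.}
\end{equation}

\begin{prop}\label{prop:scheme}
For each $j\ge0$ and $E\in I_j$, there is a function $B_j$, determined by $K_0,\dots,K_j$, that conjugates $\cA$ to $A_j+F_j$, where $\|B_j\|_j\le\La_j^5$ and $\|F_j\|_j\le\eta_j$. The following statements hold.

$(1)$ If the level $j$ is free, then $A_j=it_j\sigma$ with $t_j=t_j(E)$ real and $[t_j]_j\le\la_j^2$.

$(2)$ If the level $j$ has the label $n$, then $A_j=ik_n\sigma+Z_n(\tau_j,z_j)$ with $[\tau_j]_j+[z_j]_j\le\la_j^2$ and $\|Z_n(\tau_j,z_j)\|_j\le3$. If $n\ne0$, then $z_{j(n)}=0$. Functions $\tau_{j+1},z_{j+1}$ are defined on $I_j$ even if the run ends, and
\begin{equation}\label{eq:incr}
|\tau_{j+1}-\tau_j|_j+\tw(n)|z_{j+1}-z_j|_j\le\eta_j .
\end{equation}

$(3)$ $B_{j+1}=B_je^{Y_j}P_j$ with $\|Y_j\|_j\le C\La_j^3\eta_j$. Here $P_j=I$, unless the level $j$ has a label $n$ and $j+1$ is free. In that case, with $\tau=\tau_{j+1}$, $z=z_{j+1}$, and $r=\sgn(\tau)\sqrt{\tau^2-|z|^2}$, we have $|r|\ge|\rho(E)-k_n|/2$ on $I_{j+1}$ and
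\begin{equation}\label{eq:P}
P_j=\frac1{\sqrt{1-|\theta|^2}}\begin{pmatrix}1&\bar\theta e_{-n}\\\theta e_n&1\end{pmatrix},\qquad\theta=\frac{z}{i(\tau+r)} .
\end{equation}
\end{prop}

We call $\theta$ the \emph{amplitude} of the run.

\begin{proof}
Suppose first that $0$ labels the level $0$. Then $\vk=1$ and $|E|\le10\la_0^2$ on $I_0$. We take
\begin{equation}\label{eq:base}
B_0=I,\qquad\tau_0=(1+E)/2,\qquad z_0=i(1-E)/2,\qquad F_0=-V\Gamma/2 .
\end{equation}
Otherwise $\la_0/2\le\sqrt E/\vk\le2$ on $I_0$, and we take $B_0=\exp\left(\begin{smallmatrix}0&s\\s&0\end{smallmatrix}\right)$ with $e^{2s}=\vk/\sqrt E$. This gives $A_0=it_0\sigma$ with $t_0=\sqrt E$, and
$$
[t_0]_0\le C\la_0^5,\qquad\|B_0\|_0\le C\La_0^{1/2},\qquad\|F_0\|_0\le C\La_0\ve/\vk\le\eta_0 .
$$

Whenever a label $n\ne0$ first appears at a level $j$, the matrix $A_j$ will have been obtained in the form $it_j\sigma$. We then put $\tau_j=t_j-k_n$ and $z_j=0$. By Lemma~\ref{lem:rot}, $|\tau_j|\le4\la_j$. Thus the norm of $Z_n$ is at most $5/2$ at the start of every run. It will increase by at most $\eta_j$ in step $j$, so it stays below $3$.

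For the inductive step, let $\cD=\partial_x-[A_j,\cdot\,]$. We split $F_j=F^0+F^1+F^2$ and solve $\cD Y_j=F^1$.

If $j$ is free, let $F^0$ be the mean of the diagonal of $F_j$, and let $F^1$ consist of all other terms with modes $|q|\le N_j$. On these terms $\cD$ acts by multiplication by $i\xi(q)$, $q\ne0$, or by $\pm2i(t_j-k_{\pm q})$. By Lemma~\ref{lem:rot}, all these numbers have modulus at least $\la_j$. Since $[t_j]_j\le\la_j^2$, we get $\|Y_j\|_j\le C\La_j\eta_j$.

If $j$ has the label $n$, write
$$
F_j=\sum_qe_q\,e^{ik_nx\sigma}M_q\,e^{-ik_nx\sigma}
$$
with matrices $M_q$ independent of $x$. The $q$-th block has the modes $q$ and $q\pm n$, and the norms of the blocks add up to $\|F_j\|_j$. Let $F^0$ be the block $q=0$, and let $F^1$ be the sum of the blocks with $0<|q|\le2N_j$. On the $q$-th block, $\cD=i\xi(q)-T$, where $T=[Z_n(\tau_j,z_j),\cdot\,]$ has norm at most $6$. With $\Delta=\tau_j^2-|z_j|^2$, we have $T^3=-4\Delta T$, and hence
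$$
(i\xi-T)^{-1}=\frac1{i\xi}\Big(1+\frac{i\xi T+T^2}{4\Delta-\xi^2}\Big),\qquad\xi=\xi(q).
$$
Lemma~\ref{lem:rot} gives $\Delta\le10\la_j^2$, while $|\xi(q)|\ge10\la_j$ and $[\Delta]_j\le C\la_j^2$. So $|(4\Delta-\xi^2)^{-1}|_j\le C\xi^{-2}$, and $\|Y_j\|_j\le C\La_j^3\eta_j$.

In both cases the splitting respects the symmetry defining $su(1,1)$, so $Y_j$ takes values in $su(1,1)$. Also, $F^2$ has only modes of length greater than $N_j$. Since $\cD$ is a derivation, $\|\cD e^{Y_j}-F^1\|_j\le C\|Y_j\|_j\eta_j$. Therefore $e^{Y_j}$ conjugates $A_j+F_j$ to
$$
A_j+e^{-Y_j}\big(F_je^{Y_j}-\cD e^{Y_j}\big)=A_j+F^0+F^+,
$$
where, by \eqref{eq:tail},
$$
\|F^+\|_{j+1}\le C\la_j^{25}\eta_j+C\La_j^3\eta_j^2\le C\la_j^{25}\eta_j .
$$
The matrix $A_j+F^0$ has the same form as $A_j$. This defines $t_{j+1}$, or else $\tau_{j+1}$ and $z_{j+1}$, and gives \eqref{eq:incr}. The seminorms $[\,\cdot\,]_{j+1}$ of the new parameters add up to at most $2\la_j^5\le\la_{j+1}^2$. Since $\eta_{j+1}=\la_j^{20}\eta_j$, the step is complete unless a run ends.

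If the run of $n$ ends, then $|\rho(E)-k_n|>\la_{j+1}$ on $I_{j+1}$. By Lemma~\ref{lem:rot}, $\tau^2-|z|^2=(\rho(E)-k_n)^2+O(\eta_j)$, which gives the lower bound for $|r|$. It follows that $[r]_{j+1}\le C\la_j^5\La_{j+1}\le\la_{j+1}^2$. The vector $(1,\theta)^T$ is an eigenvector of $Z_0(\tau,z)$ with eigenvalue $ir$. Thus $P_j$ conjugates $A_j+F^0$ to $i(k_n+r)\sigma$, and we set $t_{j+1}=k_n+r$. Finally, $\|\theta e_n\|_{j+1}\le C\La_{j+1}$ and $(1-|\theta|^2)^{-1}=(\tau+r)/(2r)$. So $\|P_j\|_{j+1}\le C\La_{j+1}^{3/2}=C\La_j^{9/4}$, and
$$
\|B_{j+1}\|_{j+1}\le C\La_j^{29/4}\le\La_{j+1}^5,\qquad\|P_j^{-1}F^+P_j\|_{j+1}\le C\la_j^{41/2}\eta_j\le\eta_{j+1}.\qedhere
$$
\end{proof}

\section{Amplitudes of Resonances and the Geometry of the Gaps}\label{sec.3}

If $\tau$ were an affine function of $E$ and $z$ were constant, then $G_n$ would be the interval $|\tau|\le|z|$, and \eqref{eq:P} would give $|\theta|=\beta_n(E)$ exactly. In this section we show that this model is accurate on the scale of the gap, however small the gap may be.

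Throughout the section we fix $n\in\fT_+$ and abbreviate $j_0=j(n)$, $\la=\la_{j_0}$, $\La=\La_{j_0}$, $\eta=\eta_{j_0}$, and $\tw=\tw(n)$.

\begin{lemma}\label{lem:mono}
Suppose that $n$ is a label of a chain, with run $j_0\le j<j_1$. Then for finite $j$ with $j_0\le j\le j_1$, we have on $I_j$
$$
\tfrac14\la^{10}\le\dot\tau_j\le2\La^4,\qquad|\ddot\tau_j|\le3\La^{10},\qquad|z_j|\le2\eta/\tw,\qquad|\dot z_j|+|\ddot z_j|\le C\La^{12}\eta/\tw .
$$
\end{lemma}

\begin{proof}
At the level $j_0$, the function $B=B_{j_0}$ conjugates $\cA$ to $it\sigma+F$, where $t=k_n+\tau_{j_0}$. Differentiating in $E$ and writing $Q=B^{-1}\dot B$, we find
$$
i\dot t\sigma+\dot F=\tfrac12B^{-1}\Gamma B+[it\sigma+F,Q]-Q' .
$$
Take the mean in $x$ of the upper left entry. The terms $[it\sigma,Q]$ and $Q'$ do not contribute, the entries of $Q$ are at most $\La^{16}$, and $|\psi|\ge\la^5$ by \eqref{eq:psi}. Hence $\dot t\ge\frac12\la^{10}-C\La^{16}\eta$. From $[t]_{j_0}\le\la^2$ we also get $\dot t\le\La^4$ and $|\ddot t|\le2\La^{10}$. Now sum \eqref{eq:incr} and use $\eta\le\la^{40}$.
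\end{proof}

In a chain at $k_n$ the run of $n$ is infinite, and $\bigcap I_j=G_n$. Let $\tau_\infty,z_\infty$ be the limits of $\tau_j,z_j$ on $G_n$.

\begin{lemma}\label{lem:gap}
$(1)$ For any chain at $k_n$,
\begin{equation}\label{eq:edges}
\tau_\infty(E_n^\pm)=\pm|z_\infty(E_n^\pm)|,\qquad\gamma_n\le16\vk\La^{10}\eta/\tw .
\end{equation}
The numbers $z_\infty(E_n^\pm)$ vanish if $\gamma_n=0$, and neither vanishes if $\gamma_n>0$.

$(2)$ If $E\in\Sigma$ and $|\rho(E)-k_n|\ge\delta(n)$, then $\beta_n(E)\le C\La^{18}\eta/\tw$.
\end{lemma}

\begin{proof}
$(1)$ Choose energies $E_j\in I_j$ with $\pm(\rho(E_j)-k_n)>0$. Then $E_j\to E_n^\pm$, and Lemma~\ref{lem:rot} gives $\tau_j(E_j)=\pm|z_j(E_j)|+o(1)$. The functions $\tau_j,z_j$ are uniformly Lipschitz, so the first relation follows. If $\gamma_n=0$, it forces $z_\infty=0$. In general, Lemma~\ref{lem:mono} gives
\begin{gather*}
\tfrac14\la^{10}\gamma_n/\vk\le|z_\infty(E_n^+)|+|z_\infty(E_n^-)|\le4\eta/\tw,\\
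|z_\infty(E_n^+)-z_\infty(E_n^-)|\le C\La^{12}\eta\,\gamma_n/\vk\le\tfrac18\la^{10}\gamma_n/\vk .
\end{gather*}
These inequalities imply the other claims.

$(2)$ Use the centered chain at $k_n$. Take $E'$ between $E$ and $G_n$ with $|\rho(E')-k_n|=\delta(n)$. By \eqref{eq:delta} and Lemma~\ref{lem:rot}, $E'\in I_{j_0}$ and $|\tau_{j_0}(E')-\tau_{j_0}(E_n^\pm)|\ge\la^4/2$. Thus $\dist(E,G_n)\ge\vk\la^8/4$, and \eqref{eq:edges} applies.
\end{proof}

\begin{prop}\label{prop:compare}
Let $E\in\Sigma$ obey $0<|\rho(E)-k_n|<\delta(n)$. Let $\theta$ be the value at $E$ of the amplitude of the run of $n$ in the centered chain at $\rho(E)$. Then
$$
\big||\theta|-\beta_n(E)\big|\le C(\La^{30}\eta)^{1/2}\big(\beta_n(E)+\tw^{-1}\big).
$$
\end{prop}

\begin{proof}
Let $d=|\rho(E)-k_n|$ and define $J\ge j_0$ by $\la_{J+1}\le d<\la_J$. Continue $K_0,\dots,K_J$ to a second chain, at $k_n$. The functions $\tau_J,z_J$ on $I_J\supset G_n\cup\{E\}$ are common to both chains. Let $\tau,z$ be the numbers that define $\theta$ in the first chain, and let $\tau_\infty,z_\infty$ come from the second. Denote the midpoint of $G_n$ by $E^c$, and set
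$$
h=|E-E^c|/\vk,\qquad g=\gamma_n/(2\vk)\le h,\qquad\mu=\La^{20}\eta\le\la^{20}.
$$
By \eqref{eq:incr},
\begin{equation}\label{eq:branch}
\begin{split}
|\tau-\tau_J(E)|+\tw|z-z_J(E)|&\le2\eta_J,\\
|\tau_\infty-\tau_J|+\tw|z_\infty-z_J|&\le2\eta_J\quad\text{on }G_n .
\end{split}
\end{equation}
Moreover, $\tau_\infty-\tau_J$ has Lipschitz constant at most $\mu$ in the variable $E/\vk$.

We first show that the errors in \eqref{eq:branch} are small relative to $h$. By \eqref{eq:edges}, $\tau_\infty$ has a zero in $G_n$. So Lemmas~\ref{lem:rot} and \ref{lem:mono} give
$$
d\le|\tau_J(E)|+\eta_J\le4\La^4h+3\eta_J .
$$
Since $\eta_J\le\La_J^{3/2}\eta_Jd\le d/6$, we obtain $d\le8\La^4h$, and then $\eta_J\le8\La_J^{11/2}\eta_Jh\le\mu h$. Together with the bound on $\dot z_J$, this yields
\begin{equation}\label{eq:zz}
|z_\infty(E_n^\pm)|=|z|+O(\mu h/\tw).
\end{equation}

Let $a=\dot\tau_J(E^c)\ge\la^{10}/4$. By \eqref{eq:edges}, $\La^{10}g\le C\mu$. Taylor's formula therefore gives
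$$
\pm|z_\infty(E_n^\pm)|=\tau_\infty(E_n^\pm)=\tau_\infty(E^c)\pm ag+O(\mu g).
$$
Subtracting and adding these two relations, and using \eqref{eq:branch} and \eqref{eq:zz}, we get
\begin{equation}\label{eq:zg}
|z|=ag+O(\mu g+\mu h/\tw),\qquad\tau_J(E^c)=O(\mu h).
\end{equation}
The second relation and Lemma~\ref{lem:mono} imply
$$
|\tau|\ge\la^{10}h/8,\qquad|\tau|=ah+O(\mu h+\La^{10}h^2).
$$
Put $s=|z/\tau|$ and $s'=g/h$. Both lie in $[0,1]$. We have $sh\le8\La^{10}|z|\le16\La^{10}\eta/\tw$, and hence
$$
|z|=s|\tau|=ash+O(\mu sh+\mu h/\tw).
$$
Compare this with \eqref{eq:zg} and divide by $ah$. The result is $|s-s'|\le C\La^{10}\mu\,(s+s'+\tw^{-1})$. As $\La^{10}\mu=\La^{30}\eta$ is small,
\begin{equation}\label{eq:ss}
|s-s'|\le C\La^{30}\eta\,(s'+\tw^{-1}).
\end{equation}

Finally, let $\Phi(s)=s/(1+\sqrt{1-s^2})$. Then $|\theta|=\Phi(s)$ by \eqref{eq:P}, and $\beta_n(E)=\Phi(s')$ by \eqref{eq:beta}. The function $\Phi$ is Lipschitz on $[0,3/4]$ and $\frac12$-H\"older on $[0,1]$, and $\Phi(s')\ge s'/2$. The claim follows from \eqref{eq:ss} by treating the cases $s'\le1/2$ and $s'>1/2$ separately.
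\end{proof}

\section{Riesz Products Generated by an Ordered System of Resonances}\label{sec.4}

Each resonance adds to the solution a reflected copy of what has been built so far. The copy is almost disjoint from the original, so the $\ell^p$ norms multiply, as they do for the Fourier coefficients of a Riesz product.

From now on $N$ is fixed, constants may depend on it, and $\ve_0$ is sufficiently small. Note that
\begin{equation}\label{eq:etan}
\La_{j(n)}^{30}\eta_{j(n)}\le C\ve\br n^{-20b}.
\end{equation}

\begin{defi}\label{def:product}
Let $k\ge0$, and let $\cR(k)=\{n_1,n_2,\dots\}$ have $L\le\infty$ elements. Put $n_0=0$. A \emph{product sequence} for $k$ is given by
\begin{equation}\label{eq:rec}
f_1=\one_0+r_0,\qquad f_{i+1}=f_i+\theta_iR_{n_i}f_i+r_i\quad(1\le i\le L),
\end{equation}
where
\begin{equation}\label{eq:recbounds}
|\theta_i|\le1,\qquad|\theta_i|\,|k-k_{n_i}|\,\tw(n_i)\le C\ve\br{n_i}^{-20b},\qquad\|r_i\|_{1,\tw}\le C\ve\br{n_i}^{-20b}.
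\end{equation}
We set $X_i=\{m:|m|<|n_i|/2\}$, and $X_{L+1}=\fT$ if $L<\infty$.
\end{defi}

\begin{lemma}\label{lem:riesz}
A product sequence has a pointwise limit $f$, where $f=f_{L+1}$ if $L<\infty$. The following statements hold for $1\le i\le L$ and $1\le p<\infty$.

$(1)$ We have $\|f_i-\one_0\|_{1,\tw}\le C\ve\br{n_i}^{2b}$ and
$$
\|\one_{X_i}R_{n_i}f_i\|_{1,w}+\|\one_{X_i}f-f_i\|_{1,w}\le C\ve\br{n_i}^{-8b}.
$$

$(2)$ The numbers $f_i(0)$, $f(0)$, $\|f_i\|_\infty$, $\|f\|_\infty$ are $1+O(\ve)$, and
$$
\|f\|_p=(1+O(\ve))\prod_i(1+|\theta_i|^p)^{1/p}.
$$

$(3)$ We have $|f(n_i)|=(1+O(\ve))|\theta_i|+O(\ve\br{n_i}^{-8b}/w(n_i))$. Moreover, $f\in\ell^p_w$ if and only if $\sum_i(w(n_i)|\theta_i|)^p<\infty$.

$(4)$ The estimate \eqref{eq:peaks} holds with $f/f(0)$ in place of $\vp_E$.
\end{lemma}

\begin{proof}
$(1)$ For $i<L$, Lemma~\ref{lem:labels}$(2)$ and \eqref{eq:recbounds} give $|\theta_i|\tw(n_i)\le C\ve\br{n_{i+1}}^b$. Hence
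$$
\|f_{i+1}-f_i\|_{1,\tw}\le C\ve\br{n_{i+1}}^b\|f_i\|_{1,\tw}+C\ve .
$$
Since $\br{n_i}^{2b}\le\br{n_{i+1}}^b/10$, the first estimate follows by induction. It implies
$$
\|f_i-\one_{X_i}f_i\|_{1,w}\le C\ve\br{n_i}^{-8b}.
$$
If $m\in X_i$, then $|n_i-m|>|n_i|/2>|m|$. Thus $n_i-m\notin X_i$ and $w(m)\le w(n_i-m)$, which gives the bound on $\one_{X_i}R_{n_i}f_i$. Consequently $\|\one_{X_l}(f_{l+1}-f_l)\|_{1,w}\le C\ve\br{n_l}^{-8b}$ for all $l$. Summing over $l\ge i$ proves the convergence and the remaining bound.

$(2)$ The last estimate gives $f_i(0)=1+O(\ve)$. The sequence $g_i=\one_{X_i}f_i$ and its reflection $R_{n_i}g_i$ have disjoint supports. Therefore
$$
\|f_{i+1}\|_p=(1+|\theta_i|^p)^{1/p}\|f_i\|_p+O(\ve\br{n_i}^{-8b}).
$$
The same holds for $p=\infty$, with the factor $1$. Since $\|f_i\|_p\ge1/2$, the errors are summable relative errors. Finally, $\|f\|_p=\lim\|f_i\|_p$ by $(1)$.

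$(3)$ We have $n_i\in X_{i+1}\setminus X_i$ and $f_{i+1}(n_i)=f_i(n_i)+\theta_i\overline{f_i(0)}+r_i(n_i)$. So $(1)$ gives the formula for $|f(n_i)|$, and with it the necessity of the condition. Conversely, with $x_i=w(n_i)|\theta_i|$, disjointness of the supports gives
$$
\|f_{i+1}\|_{p,w}\le(1+x_i^p)^{1/p}\|f_i\|_{p,w}+C(1+x_i)\ve\br{n_i}^{-8b}.
$$
If $\sum x_i^p<\infty$, these norms are bounded, and Fatou's lemma applies.

$(4)$ For $S=\{i_1<\dots<i_s\}$, let $\Theta_S=(\theta_{i_s}R_{n_{i_s}})\cdots(\theta_{i_1}R_{n_{i_1}})$. Then $|[\Theta_Su](m)|=\theta_S|u((-1)^s(m-m_S))|$, and \eqref{eq:rec} expands to
$$
f_{i+1}=\sum_{S\subset[1,i]}\Theta_S\one_0+\sum_{l=0}^i\ \sum_{S\subset[l+1,i]}\Theta_Sr_l .
$$
By induction, $m_S\in n_i-X_i\subset X_{i+1}\setminus X_i$ when $\max S=i$, and the points $m_S$ are distinct. Now use $\sum_l|r_l(m)|\le C\ve/\tw(m)$, pass to the limit, and divide by $f(0)$.
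\end{proof}

We now extract a product sequence from the scheme. Given a chain, let $\psi_j=(B_j)_{11}+(B_j)_{21}$. By \eqref{eq:psi}, the factor $e^{Y_j}$ changes $\psi_j$ by $O(\La_j^8\eta_j)$ in $\ell^1_{\tw}$. The factor \eqref{eq:P} replaces $\psi$ by $(1-|\theta|^2)^{-1/2}(\psi+\theta R_n\psi)$. For the label $0$, formulas \eqref{eq:base} and \eqref{eq:incr} show that the amplitude obeys
\begin{equation}\label{eq:theta0}
\operatorname{Re}\theta>0,\qquad\operatorname{Im}\theta=O(\ve).
\end{equation}
Let $\chi_j$ be $\psi_j$ divided by the constant $\psi_0$ and by all factors $(1-|\theta|^2)^{-1/2}$ that have occurred so far. If a run of the label $0$ has ended, we also divide by $1+\operatorname{Re}\theta$ for that run. The total divisor is at least $1/2$, we have $\chi_0=\one_0$, and $\chi_j$ is a continuous $\ell^1_{\tw}$-valued function on $I_j$.

\begin{prop}\label{prop:construct}
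Let $E\in\Sigma$ and $k=\rho(E)$. Each chain at $k$ determines a product sequence for $k$, with limit $f$. For the centered chain, \eqref{eq:thetabeta} holds. We have $\|\chi_j\|_\infty\le2$ and $|\chi_j(0)|\ge1/2$ for all $j$. If $k\notin\cK$, then for every free level $J$,
\begin{equation}\label{eq:approx}
|f(m)-\chi_J(m)|\le C/N_J,\qquad|m|<N_J/2,
\end{equation}
and $H_kf=Ef$. The constants do not depend on the chain.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:scheme}$(3)$ and Lemma~\ref{lem:mono}, the amplitude of a finite run with label $n\ne0$ obeys
\begin{equation}\label{eq:amp}
|\theta|\,|k-k_n|\,\tw(n)\le4\eta_{j(n)} .
\end{equation}
During this run, $\|\chi_j\|_{1,\tw}\le C\La_{j(n)}^5$. If $n\notin\cR(k)$, then by \eqref{eq:delta} and \eqref{eq:amp} the end of the run changes $\chi_j$ by $O(\La_{j(n)}^9\eta_{j(n)})$ in $\ell^1_{\tw}$. A run of the label $0$ can only be the first one. During it $\chi_j=\one_0+O(\ve)$, so by \eqref{eq:theta0} its end changes $\chi_j$ by $O(\ve)$.

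The other runs are those of $n_1,n_2,\dots$, in this order. Let $f_i$ be the value of $\chi$ just before the factor \eqref{eq:P} of $n_i$ is applied, and let $\theta_i$ be the amplitude of that run. Collect in $r_i$ all changes made after this factor and before the factor of $n_{i+1}$, if there is one. For $i\ge1$ they come from levels $j>j(n_i)$. So \eqref{eq:recbounds} follows from \eqref{eq:etan} and \eqref{eq:amp}. For the centered chain, Proposition~\ref{prop:compare} gives \eqref{eq:thetabeta}.

If $k=k_n$, the last run is infinite, and we have to supply its amplitude. Let $\chi_\infty=\lim\chi_j$ in $\ell^1_{\tw}$. Set
\begin{equation}\label{eq:zeta}
\zeta=\begin{cases}z_\infty(E)/\tau_\infty(E)&\text{if $n=0$ or $\gamma_n>0$},\\ \lim_j\dot z_j(E)/\dot\tau_j(E)&\text{if $\gamma_n=0$},\end{cases}
\qquad\theta=\frac{-i\zeta}{1+\sqrt{1-|\zeta|^2}},
\end{equation}
and $f=\chi_\infty+\theta R_n\chi_\infty$. If $n\ne0$, then $n=n_L$ by Lemma~\ref{lem:labels}$(2)$, and we take $f_L=\chi_\infty$, $\theta_L=\theta$, $r_L=0$. If $\gamma_n>0$, then $|\theta|=1=\beta_n(E)$ by Lemma~\ref{lem:gap}. If $\gamma_n=0$, then $|\theta|\le C\La_{j(n)}^{22}\eta_{j(n)}/\tw(n)$ by Lemma~\ref{lem:mono}. So \eqref{eq:thetabeta} holds in both cases. If $n=0$, the argument for the upper edge in Lemma~\ref{lem:gap} gives $|\zeta|=1$, and \eqref{eq:theta0} holds. We divide $f$ by $1+\operatorname{Re}\theta$ and obtain $f=\one_0+O(\ve)$ in $\ell^1_{\tw}$. This is as required, since $\cR(0)=\emptyset$.

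Each $\chi_j$ is within $O(\ve)$ of some $f_i$ in $\ell^1$, which gives the bounds on $\chi_j$. Now let $k\notin\cK$. There are infinitely many free levels. After a free level $J$, all labels have length greater than $N_J$. So \eqref{eq:approx} follows from the bounds above and Lemma~\ref{lem:riesz}$(1)$.

At a free level, $|t_J-k|\le\eta_J$. Hence the first column $U$ of $B_J$ obeys $U'+ikU=\cA U+O(\La_J^5\eta_J)$ in $\ell^1$. With $\tilde\psi=i\vk(U_1-U_2)$, this reads
$$
(\partial_x+ik)\psi_J=\tilde\psi+o(1),\qquad(\partial_x+ik)\tilde\psi=(V-E)\psi_J+o(1).
$$
Thus $[(H_k-E)\chi_J](m)\to0$ for each $m$. Since $\chi_J\to f$ pointwise and boundedly and $c\in\ell^1$, we conclude that $H_kf=Ef$.
\end{proof}

We define $\vp_E=f/f(0)$, where $f$ comes from the centered chain at $\rho(E)$. The weight enters the estimates but not the construction.

\section{Uniqueness and Continuity -- Proof of Theorem A}\label{sec.5}

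So far we have described one solution. To exclude eigenvalues, we must show that there is no other decaying solution, for any $k$. We call $u$ \emph{tempered} if $\|u\|_*:=\sup_m|u(m)|\br m^{-2b}<\infty$. Note that $\|g*u\|_*\le\|g\|_{1,\tw}\|u\|_*$.

Let $u$ be a tempered solution of $H_ku=Eu$. By the equation, $(\xi+k)^2u$ is tempered. Hence so is $U=(u+(\xi+k)u/\vk,\,u-(\xi+k)u/\vk)^T$, and $i(\xi+k)U=\cA*U$. Suppose that $B\in\ell^1_{\tw}$ conjugates $\cA$ to $A$, and set $W=B^{-1}*U$. The Leibniz rule and \eqref{eq:psi} give
\begin{equation}\label{eq:W}
i(\xi+k)W=A*W,\qquad2u=\psi*W_1+(R_0\psi)*W_2 .
\end{equation}

\begin{lemma}\label{lem:unique}
Let $\rho=\rho(E)\notin\cK$, and use the centered chain at $\rho$. Let $k\in\IR$, and let $u\ne0$ be a tempered solution of $H_ku=Eu$.

$(1)$ For every sufficiently large free level $j$, there is $q$ with $|q|\le N_j$ and $\big||k+\xi(q)|-\rho\big|<\la_j$.

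$(2)$ If $u$ tends to zero at infinity, then it is a multiple of $\vp_E(\cdot-q)$ with $k+\xi(q)=\rho$, or of $R_q\vp_E$ with $k+\xi(q)=-\rho$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on $u$. Apply \eqref{eq:W} with $B=B_j$, where $j$ is free. Then $\|W\|_*\le C\La_j^5$, and for $|q|\le N_j/2$,
$$
|(k+\xi(q)-\rho)W_1(q)|+|(k+\xi(q)+\rho)W_2(q)|\le C\La_j^6\eta_j .
$$
Call $(q,\pm)$ exceptional if $|q|\le N_j/2$ and $|k+\xi(q)\mp\rho|<\la_j$. There is at most one exceptional pair. Indeed, two pairs with the same sign would contradict \eqref{eq:dio}, and pairs $(q,+)$, $(q',-)$ would make $q'-q$ a label of the level $j$.

Evaluate the second formula in \eqref{eq:W} at a point $m$ with $|m|\le N_j/4$. By \eqref{eq:tail}, the values $W(q)$ with $|m-q|\ge N_j/8$ contribute $O(\La_j^{11}\la_j^{25})$. The other non-exceptional values contribute $O(\La_j^{12}\eta_j)$. Both errors tend to zero. Fix $m_0$ with $u(m_0)\ne0$. Then for large $j$ an exceptional pair $(q_j,\pm)$ exists, with $|q_j-m_0|<N_j/8$. This proves $(1)$.

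Pass to a subsequence on which the sign is constant, say $+$. Then for some numbers $a_j$, uniformly in $|m|\le N_j/4$,
$$
u(m)=a_j\,\chi_j(m-q_j)\,\one_{\{|m-q_j|<N_j/8\}}+o(1).
$$
Taking $m=m_0$ gives $|a_j|\ge|u(m_0)|/3$. Taking $m=q_j$ gives $|u(q_j)|\ge|a_j|/2-o(1)$. If $u$ tends to zero at infinity, it follows that the $a_j$ are bounded and the $q_j$ stay in a finite set. Along a further subsequence, $q_j=q$ and $a_j\to a$. Then $k+\xi(q)=\rho$, and $u=af(\cdot-q)$ by \eqref{eq:approx}. For the sign $-$, replace $\chi_j(\cdot-q_j)$ by $R_{q_j}\chi_j$.
\end{proof}

Let $\Sigma_0$ be the set of $E\in\Sigma$ such that $\rho(E)\notin\cK$ and $\cR(\rho(E))$ is finite. By the Borel--Cantelli lemma, $\Sigma_0$ has full $d\rho$-measure, so it is dense in $\Sigma$. For $E\in\Sigma_0$, every chain at $\rho(E)$ produces a solution $f\in\ell^1$. By Lemma~\ref{lem:unique}, $f/f(0)=\vp_E$. Thus on $\Sigma_0$ we may compute $\vp_E$ from any chain.

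\begin{lemma}\label{lem:cont}
Each function $E\mapsto\vp_E(m)$ is continuous on $\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma_0$ is dense, it suffices to show that $\vp_{E'}\to\vp_E$ pointwise whenever $E\in\Sigma$ and $E'\to E$ within $\Sigma_0$. Let $(K_j)$ be the centered chain at $\rho(E)$.

Suppose that $\rho(E)\notin\cK$, and fix a large free level $J$. For $E'$ near $E$, continue $K_0,\dots,K_J$ to a chain at $\rho(E')$. By \eqref{eq:approx} and the continuity of $\chi_J$, we have $\limsup|\vp_{E'}(m)-\vp_E(m)|\le C/N_J$. Let $J\to\infty$.

Suppose that $\rho(E)=k_n$. Put $d=|\rho(E')-k_n|$, and define $J=J(E')$ by $\la_{J+1}\le d<\la_J$. Then $J\to\infty$. Continue $K_0,\dots,K_J$ to a chain at $\rho(E')$, and let $j_1>J$ be the free level that ends the run of $n$ in it. The increments of $\chi_j$ within the run are uniformly summable, and each $\chi_j$ is continuous. Hence the value of $\chi$ at $E'$ just before the factor \eqref{eq:P} tends to $\chi_\infty(E)$ in $\ell^1$. The amplitude of the run is given by the second formula in \eqref{eq:zeta}, with $\zeta$ replaced by
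$$
\zeta'=\frac{z_J(E')+O(\eta_J)}{\tau_J(E')+O(\eta_J)} .
$$

If $\tau_\infty(E)\ne0$, then $\zeta'\to\zeta$, because $\tau_J$ and $z_J$ are uniformly Lipschitz. Otherwise $\gamma_n=0$ and $\tau_J(E),z_J(E)=O(\eta_J)$. Then
$$
d\le|\tau_J(E')|+\eta_J\le2\La_{j(n)}^4|E'-E|+C\eta_J .
$$
Since $\eta_J=o(d)$, we get $\eta_J=o(|E'-E|)$. Taylor's formula and the uniform bounds of Lemma~\ref{lem:mono} again give $\zeta'\to\zeta$.

Thus $\chi_{j_1}(E')$ tends in $\ell^1$ to the sequence $f$ associated with $E$. Now apply \eqref{eq:approx} at $E'$ with the level $j_1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
$(1)$ The bound and the continuity are given by Lemmas~\ref{lem:riesz}$(2)$ and \ref{lem:cont}. The equation holds on $\Sigma_0$ by Proposition~\ref{prop:construct}, and it extends to $\Sigma$ by dominated convergence.

$(4)$ This follows from Proposition~\ref{prop:construct}, Lemma~\ref{lem:riesz}$(4)$, and Lemma~\ref{lem:gap}$(2)$.

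$(2)$ By $(4)$, the terms with $n\notin\cR(\rho(E))$ contribute at most $C\ve$ to $\sum w(n)\beta_n(E)$. By \eqref{eq:thetabeta}, the sequence $(w(n_i)|\theta_i|)$ is in $\ell^p$ if and only if $(w(n_i)\beta_{n_i}(E))$ is. So \eqref{eq:crit} follows from Lemma~\ref{lem:riesz}$(3)$. Furthermore, $\sum_i||\theta_i|-\beta_{n_i}(E)|\le C\ve^{1/2}$, and $s\mapsto p^{-1}\log(1+s^p)$ is $1$-Lipschitz on $[0,1]$. So \eqref{eq:prod} follows from Lemma~\ref{lem:riesz}$(2)$.

$(3)$ By Lemma~\ref{lem:unique}, only the case $\rho(E)=k_n$ remains. Here $B_j$ converges in $\ell^1_{\tw}$, and the limit conjugates $\cA$ to $ik_n\sigma+Z_n(\tau_\infty,z_\infty)$. The first equation in \eqref{eq:W} becomes
$$
\big(i(k+\xi(q)-k_n)-Z_0(\tau_\infty,z_\infty)\big)\begin{pmatrix}W_1(q)\\W_2(q+n)\end{pmatrix}=0,\qquad q\in\fT .
$$
The matrix $Z_0(\tau_\infty,z_\infty)$ is nilpotent, since $|\tau_\infty|=|z_\infty|$. Thus a non-zero tempered solution requires $k+\xi(q)=k_n$ for some $q$. In that case $k+\xi(q+n)=-k_n$, and both $\vp_E(\cdot-q)$ and $R_{q+n}\vp_E$ are solutions.

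If $n=0$ or $\gamma_n>0$, the matrix is non-zero, so the space of tempered solutions is one-dimensional. If $\gamma_n=0$, it is two-dimensional. In this case $|\vp_E(n)|<1$ by Lemma~\ref{lem:riesz}$(3)$, and evaluation at $q$ and $q+n$ shows that the two solutions are independent.
\end{proof}

\section{The Spectral Type of the Dual Operators -- Proof of Theorem B}\label{sec.6}

We use two further facts about almost periodic potentials. First, $d(\rho^2)/dE\ge1$ at Lebesgue almost every energy where the Lyapunov exponent vanishes; this is due to Deift and Simon \cite{DeS}. Second, for $E_0<\inf\Sigma$, the mean in $x$ of the diagonal Green function $G(x,x;E_0)$ equals $\pi^{-1}\int(E-E_0)^{-1}d\rho(E)$; see \cite{JM}. In the proof of part $(3)$, the averaging over $k$ follows an idea of Jitomirskaya and Kachkovskiy \cite{JK}. The passage from almost every $k$ to a given one follows Ge and You \cite{GY}.

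\begin{proof}[Proof of Theorem B]
$(1)$ Let $u$ be finitely supported and $y=\sum u(n)e^{i(\xi(n)+k)x}$. Multiply $y$ by cutoff functions of long intervals and use Parseval's identity for almost periodic functions. This gives $\|(H_k-E)u\|_2\ge\dist(E,\Sigma)\|u\|_2$. Such $u$ form a core, so $\spec H_k\subset\Sigma$. The claim now follows from Theorem~A$(3)$ and \eqref{eq:prod}, since the sequences listed in Theorem~A$(3)$ do solve $H_ku=Eu$.

$(2)$ Let $\mu_{m,n}$ be the matrix elements of the spectral resolution of $H_k$, and let $\mu=\sum_m\br m^{-4b}\mu_{m,m}$. Then $|d\mu_{m,n}/d\mu|\le\br m^{2b}\br n^{2b}$. For $\mu$-almost every $E$, the columns of this matrix of densities are tempered solutions of $H_ku=Eu$, and not all of them vanish.

By Lemma~\ref{lem:unique}$(1)$, for such $E$ either $\rho(E)\in\cK$, or for infinitely many $j$ the number $\rho(E)$ is within $\la_j$ of a point $|k+\xi(q)|$ with $|q|\le N_j$. A bounded interval contains $O(N_j^b)$ of these points, and $\sum N_j^b\la_j<\infty$. Hence $\mu$ is carried by a subset of $\Sigma$ of zero $d\rho$-measure.

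At a free level, Proposition~\ref{prop:scheme} bounds the Lyapunov exponent by $\eta_j$. So the exponent vanishes whenever $\rho(E)\notin\cK$, and therefore $\rho'>0$ almost everywhere on $\Sigma$. It follows that the set carrying $\mu$ has Lebesgue measure zero.

$(3)$ For $0<k'\notin\cK$, let $u_{k'}=\vp_{E(k')}/\|\vp_{E(k')}\|_2$, with $u_{k'}=0$ if the norm is infinite. Let $u_{-k'}=R_0u_{k'}$. Denote by $\mu_{k'}$ the spectral measure of $H_{k'}$ and $\one_0$. By Theorem~A$(3)$, its atoms lie at the points $E(k'+\xi(q))$, and their total mass is
$$
M(k')=\sum_q|u_{k'+\xi(q)}(-q)|^2 .
$$
The hypothesis is invariant under $k\mapsto k+\xi(q)$, so it suffices to prove $M(k)=1$.

Expanding both resolvents at $E_0=-1$ in powers of $c$ shows that the mean of $G(x,x;-1)$ is $(2\pi)^{-1}\int(H_{k'}+1)^{-1}(0,0)\,dk'$. Thus
$$
\int_\IR\int\frac{d\mu_{k'}(E)}{E+1}\,dk'=2\int\frac{d\rho(E)}{E+1}=\int_\IR\frac{dk'}{E(k')+1}<\infty .
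$$
After the substitutions $k'\mapsto k'-\xi(q)$, the atoms contribute $\int\|u_{k'}\|_2^2\,(E(k')+1)^{-1}dk'$ to the left side. This is the whole integral, because $\|u_{k'}\|_2=1$ almost everywhere. Hence $M=1$ almost everywhere.

Let $2c_0$ be the infimum in the hypothesis, and set
$$
D=\{k':w(n)\br n^{7b}|k'-k_n|\ge c_0\text{ for all }n\}.
$$
If the interval excluded by $n$ meets $(k-h,k+h)$, then $|k-k_n|<2h$ and its length is at most $2h\br n^{-3b}$. These lengths add up to $o(h)$ as $h\to0$. So $k$ is a limit of points of $D$ at which $M=1$. Each term of $M$ is upper semicontinuous on $\IR\setminus\cK$, by Theorem~A$(1)$ and Fatou's lemma. It remains to dominate these terms on $D$ by a summable sequence. From here on, constants may depend on $c_0$.

Let $k'\in D$ and $m=-q$. Since $D=-D$, we may assume $k''=k'+\xi(q)>0$. Take the product sequence for $k''$, so that $|u_{k''}(m)|\le2|f(m)|$. Let $i\ge0$ be minimal with $m\in X_{i+1}$. If $i=0$, then Lemma~\ref{lem:riesz}$(1)$ gives $f(m)=O(\br m^{-8b})$. If $i\ge1$, then $n=n_i$ obeys $|n|\le2|m|$, and the same lemma gives
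$$
|f(m)|\le|\theta_if_i(n-m)|+C\br m^{-8b}.
$$
We have $k''-k_n=k'-k_{n-2m}$ and $\tw(n-2m)\le\tw(n)\tw(n-m)^2$. Using $|\theta_i|^2\le|\theta_i|$ and \eqref{eq:recbounds}, we find
$$
|\theta_if_i(n-m)|^2\le\frac{C\br n^{-16b}}{\tw(n)\,\tw(n-m)^2\,|k'-k_{n-2m}|}\le\frac{C\br n^{-16b}}{\br{n-2m}^{3b}}\le C\br{2m}^{-3b}.
$$
The map $m\mapsto2m$ is injective, so these bounds are summable. This proves $M(k)=1$.
\end{proof}

\begin{remark}\label{rem:high}
Let $w=1$, and suppose only that the number $\ve$ in \eqref{eq:small} is finite. Then the criterion of Theorem~B$(1)$ still holds for all $E$ with $\rho(E)\ge\vk_0+2$, where $\vk_0=1+\ve/\ve_0$. Indeed, the size of $c$ enters Sections~\ref{sec.2}--\ref{sec.5} only through the initial step of Proposition~\ref{prop:scheme}. For chains with $\vk\ge\vk_0$, that step is valid with $\ve/\vk_0$ in place of $\ve$ in the definition of $\eta_j$. This covers the energy $E$ and all gaps with $k_n\ge\vk_0+1$. The remaining gaps have finite total length and lie at a positive distance from $E$, so they do not affect the convergence of $\sum\beta_n(E)^2$.
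\end{remark}

\begin{thebibliography}{CLSW}

\bibitem[CG]{CG} A.~Cai, L.~Ge, \emph{Reducibility of finitely differentiable quasi-periodic cocycles and its spectral applications}, arXiv:1712.09041.

\bibitem[CLSW]{CLSW} A.~Cai, H.~Lv, Y.~Shan, X.~Wang, \emph{Arithmetic $k$-polynomial dynamical localization for $k$ power-law quasi-periodic long-range operators on $\ell^2(\mathbb Z^d)$}, arXiv:2609.26012.

\bibitem[DG]{DG} D.~Damanik, M.~Goldstein, \emph{On the inverse spectral problem for the quasi-periodic Schr\"odinger equation}, Publ. Math. IH\'ES \textbf{119} (2014), 217--401.

\bibitem[DGL]{DGL} D.~Damanik, M.~Goldstein, M.~Lukic, \emph{A multi-scale analysis scheme on Abelian groups with an application to operators dual to Hill's equation}, arXiv:1409.2147.

\bibitem[DeS]{DeS} P.~Deift, B.~Simon, \emph{Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Comm. Math. Phys. \textbf{90} (1983), 389--411.

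\bibitem[DiS]{DiS} E.~Dinaburg, Ya.~Sinai, \emph{The one-dimensional Schr\"odinger equation with a quasiperiodic potential}, Funct. Anal. Appl. \textbf{9} (1975), 279--289.

\bibitem[E]{E} L.~H.~Eliasson, \emph{Floquet solutions for the 1-dimensional quasi-periodic Schr\"odinger equation}, Comm. Math. Phys. \textbf{146} (1992), 447--482.

\bibitem[GY]{GY} L.~Ge, J.~You, \emph{Arithmetic version of Anderson localization via reducibility}, arXiv:2003.13946.

\bibitem[GYZ]{GYZ} L.~Ge, J.~You, Q.~Zhou, \emph{Sharp spectral gaps, arithmetic localization, and reducibility via resonance analysis}, arXiv:2407.05490.

\bibitem[JK]{JK} S.~Jitomirskaya, I.~Kachkovskiy, \emph{$L^2$-reducibility and localization for quasiperiodic operators}, Math. Res. Lett. \textbf{23} (2016), 431--444.

\bibitem[JL]{JL} S.~Jitomirskaya, W.~Liu, \emph{Universal reflective-hierarchical structure of quasiperiodic eigenfunctions and sharp spectral transition in phase}, arXiv:1802.00781.

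\bibitem[JS]{JS} S.~Jitomirskaya, B.~Simon, \emph{Operators with singular continuous spectrum III. Almost periodic Schr\"odinger operators}, Comm. Math. Phys. \textbf{165} (1994), 201--205.

\bibitem[JM]{JM} R.~Johnson, J.~Moser, \emph{The rotation number for almost periodic potentials}, Comm. Math. Phys. \textbf{84} (1982), 403--438.

\bibitem[K1]{K1} N.~Karaliolios, \emph{Invariant distributions and local theory of quasiperiodic cocycles in $\mathbb T^d\times SU(2)$}, arXiv:1407.4763.

\bibitem[K2]{K2} N.~Karaliolios, \emph{Continuous spectrum or measurable reducibility for quasiperiodic cocycles in $\mathbb T^d\times SU(2)$}, arXiv:1512.00057.

\bibitem[MP]{MP} J.~Moser, J.~P\"oschel, \emph{An extension of a result by Dinaburg and Sinai on quasi-periodic potentials}, Comment. Math. Helv. \textbf{59} (1984), 39--85.

\bibitem[WY]{WY} X.~Wang, J.~You, \emph{Admissible Fourier lengths, KAM reducibility, and spectral applications}, arXiv:2609.11025.

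\end{thebibliography}

\end{document}
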